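\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\glfibre}{\fgl(n)_{c}}
\newcommand{\glsfibre}{\fgl(n)^{sreg}_{c}}

\begin{document}

\title[Strongly regular Gelfand-Zeitlin orbits]{A short proof of the classification of strongly regular Gelfand-Zeitlin orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L30; Secondary 15A18, 37J35}

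\begin{abstract}
Kostant and Wallach defined an action of $A=\C^{\binom n2}$ on $\fgl(n)$ that preserves the characteristic polynomials $p_1,\dots,p_n$ of the leading principal submatrices. Colarusso counted the orbits of dimension $\binom n2$ with given $p_1,\dots,p_n$ and realized them as the orbits of a free algebraic group action. We give a short, self-contained proof of this theorem. It reduces the problem to the equation $ab=p_{i+1}$ in the ring $\C[t]/(p_i)$, whose units act by $(a,b)\mapsto(u^{-1}a,ub)$.
\end{abstract}

\maketitle

\section{Introduction}

Kostant and Wallach showed in \cite{KW} that the Gelfand-Zeitlin system on the space $\fgl(n)$ of complex $n\times n$ matrices integrates to a holomorphic action of the group $A=\C^{\binom n2}$. The orbits of maximal dimension were classified by Colarusso \cite{Col} and, independently, by Bielawski and Pidstrygach \cite{BP}. The purpose of this paper is to give a short proof of the classification, in the form stated by Colarusso.

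We first recall the action. Write $x_i$ for the upper left $i\times i$ block, or \emph{cutoff}, of $x\in\fgl(n)$. We embed $\fgl(i)$ in $\fgl(n)$ by adding zeros, and $GL(i)$ in $GL(n)$ by adding an identity block. The group $A$ has a coordinate $s_{i,k}$ for each pair $1\le k\le i\le n-1$. This coordinate acts by the Hamiltonian flow of $f_{i,k}(x)=\tr(x_i^k)$, which is
\begin{equation}\label{eq:flows}
x\mapsto \Ad\bigl(\exp(s_{i,k}\,k\,x_i^{k-1})\bigr)\,x .
\end{equation}
Here $x_i^0$ is the identity matrix of $\fgl(i)$. A matrix $x$ is \emph{strongly regular} if $\dim(A\cdot x)=\binom n2$. (For the equivalent definition by differentials, see Remark \ref{r:diff}.)

Let $c=(p_1,\dots,p_n)$ be a sequence of monic polynomials with $\deg p_i=i$. The corresponding \emph{fibre} is
$$
\glfibre=\{x\in\fgl(n)\mid \det(t-x_i)=p_i(t)\text{ for }1\le i\le n\},
$$
and $\glsfibre$ denotes its set of strongly regular elements. The result that we prove is Theorem 1.2 of \cite{Col}, restated there as Theorem 5.11.

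\begin{thm}[Colarusso]\label{thm:main}
Let $j_i$ be the number of distinct common roots of $p_i$ and $p_{i+1}$. Then $\glsfibre$ consists of exactly $2^{j_1+\dots+j_{n-1}}$ orbits of $A$. These are the orbits of a free algebraic action on $\glsfibre$ of the connected commutative algebraic group $Z=Z_1\times\dots\times Z_{n-1}$, where $Z_i$ is the centralizer in $GL(i)$ of the Jordan form of $x_i$, for any $x\in\glsfibre$.
\end{thm}

In section \ref{s:group}, we view $Z_i$ as the group of units of $\C[t]/(p_i)$ and let a unit $u$ act by conjugation by $u(x_i)$. This one formula defines the action of $Z$ on the whole fibre, and $A$ acts through the exponential map of $Z$. In section \ref{s:solution}, we show that the ways of extending a regular $x_i$ to $x_{i+1}$ are the solutions of $ab=p_{i+1}$ in $\C[t]/(p_i)$. In each local factor of this ring the free orbits are those of $(p_{i+1},1)$ and $(1,p_{i+1})$, which accounts for the power of $2$. An induction on $n$ in section \ref{s:counting} finishes the proof. We use only linear algebra and basic facts about Lie groups and algebraic groups.

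\begin{rem}\label{r:earlier}
The proof in \cite{Col} parametrizes each orbit by a morphism built from successive conjugations into Jordan form. It inverts these morphisms, computes their differentials, and glues the resulting actions of $Z$. The count then comes from explicit equations in Jordan coordinates. That proof also relies on three theorems of \cite{KW}: the Hessenberg cross-section, the centralizer criterion for strong regularity, and the identification of orbits with irreducible components (Theorems 2.3, 2.14 and 3.12). None of these steps or theorems is needed here. The proof of the count in \cite{BP} passes through spaces of rational maps into flag manifolds and their description as symplectic quotients. For the nilfibre, Colarusso and Evens \cite{CE1} gave another approach, using orbits of a symmetric subgroup on the flag variety.
\end{rem}

\begin{rem}\label{r:credit}
Several ideas below come from earlier work. Adding one row and column at a time, and studying the action of the centralizer on the resulting ``solution variety'', is the strategy of \cite{Col}. The bordered determinant and the choice between two orbits at a common root appear in both \cite{Col} and \cite{BP}. Invertible polynomials in the cutoffs already describe the $A$-orbits in \cite[Theorem 0.6]{KW}. Identifying all regular centralizers over $p$ with the units of $\C[t]/(p)$ is standard; see \cite{Ngo} for general groups. The equation $ab=p_{i+1}$ is a coordinate-free version of the Toeplitz systems in \cite[Remark 5.10]{Col}. Shomron and Parlett \cite{SP} give its generic diagonal case, and also discuss bordering by cyclic vectors. Finally, we recall that regular $GL(n-1)$-orbits in $\fgl(n)$ are labelled by signs in a similar way in work on the Jacquet-Rallis trace formula \cite{Lu}; this last attribution is from memory.
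\end{rem}

At the end of section \ref{s:counting}, we read off from the proof a rank test that separates the orbits. We also recover two further results of \cite{Col}, on the orbit closures in the nilfibre and on the fibres where $A$ is transitive.

\section{The groups $A$ and $Z$}\label{s:group}

Recall that $y\in\fgl(m)$ is \emph{regular} if it satisfies the following conditions, whose equivalence is standard linear algebra:
\begin{itemize}
\item $\rank(y-\lambda)\ge m-1$ for every $\lambda\in\C$;
\item the minimal polynomial of $y$ is its characteristic polynomial;
\item $y$ has a cyclic column vector (equivalently, a cyclic row vector);
\item every matrix that commutes with $y$ is a polynomial in $y$.
\end{itemize}

Fix $c=(p_1,\dots,p_n)$ and put
$$
R_i=\C[t]/(p_i),\qquad Z_i=R_i^{\times},\qquad Z=Z_1\times\dots\times Z_{n-1}.
$$
The group $Z_i$ is Zariski open in $R_i$, so it is a connected commutative algebraic group with Lie algebra $R_i$. If $J$ is regular with characteristic polynomial $p_i$, then $u\mapsto u(J)$ identifies $Z_i$ with the centralizer of $J$ in $GL(i)$. All cutoffs of a strongly regular matrix are regular (Lemma \ref{l:cutoff} and Theorem \ref{thm:count}), so this notation agrees with Theorem \ref{thm:main}.

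For $x\in\glfibre$ and $u\in Z_i$, the matrix $u(x_i)\in GL(i)$ is well defined by the Cayley-Hamilton theorem. We set
\begin{equation}\label{eq:action}
u\cdot x=\Ad(u(x_i))\,x .
\end{equation}
Since $u(x_i)$ lies in $GL(i)$ and commutes with $x_i$, we have
\begin{equation}\label{eq:cutoffs}
(u\cdot x)_k=x_k\ \text{ for }k\le i,\qquad (u\cdot x)_k=\Ad(u(x_i))\,x_k\ \text{ for }k>i.
\end{equation}

\begin{prop}\label{prop:action}
Formula \eqref{eq:action} defines an algebraic action of $Z$ on $\glfibre$ with the same orbits as $A$. For $x\in\glfibre$, the following are equivalent.
\begin{enumerate}
\item[(a)] $x$ is strongly regular.
\item[(b)] The stabilizer of $x$ in $Z$ is finite.
\item[(c)] If $h_i\in R_i$ and $\sum_{i=1}^{n-1}h_i(x_i)$ commutes with $x$, then all $h_i=0$.
\end{enumerate}
In (c), each $h_i(x_i)$ is regarded as an element of $\fgl(i)\subset\fgl(n)$.
\end{prop}

\begin{proof}
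By \eqref{eq:cutoffs}, the map $x\mapsto u\cdot x$ preserves the fibre and leaves $x_i$ unchanged. So \eqref{eq:action} is an action of $Z_i$. It is algebraic because $u(x_i)$ is polynomial in $u$ and $x$. Let $u\in Z_i$ and $v\in Z_k$ with $i<k$, and put $g=u(x_i)$ and $g'=v(x_k)$. By \eqref{eq:cutoffs},
$$
v\cdot(u\cdot x)=\Ad(gg'g^{-1})\Ad(g)\,x=\Ad(gg')\,x=u\cdot(v\cdot x).
$$
Thus the actions commute, and $Z$ acts.

Identify $A$ with $\operatorname{Lie}(Z)=R_1\oplus\dots\oplus R_{n-1}$ by setting $h_i=\sum_k s_{i,k}\,k\,t^{k-1}$. Comparing \eqref{eq:flows} with \eqref{eq:action}, we see that $h\in A$ acts as $\exp(h)\in Z$. The exponential map of a connected commutative Lie group is onto, so $A$ and $Z$ have the same orbits.

The differential at the identity of the orbit map $z\mapsto z\cdot x$ is $h\mapsto[\sum_i h_i(x_i),x]$. Its rank is the dimension of the orbit, and its kernel is the Lie algebra of the stabilizer, which is an algebraic group. Hence each of (a), (b), (c) says that this differential is injective.
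\end{proof}

In particular, $\glsfibre$ is $Z$-stable and Zariski open in $\glfibre$.

\begin{lem}\label{l:cutoff}
If $n\ge2$ and $x\in\glsfibre$, then $x_{n-1}$ is strongly regular in $\fgl(n-1)$.
\end{lem}

\begin{proof}
By condition (c) for $x$, no nonzero element of $R_{n-1}$ vanishes at $x_{n-1}$, so $x_{n-1}$ is regular. Suppose that $\sum_{i=1}^{n-2}h_i(x_i)$ commutes with $x_{n-1}$. Then it equals $-h_{n-1}(x_{n-1})$ for some $h_{n-1}\in R_{n-1}$. Thus $\sum_{i=1}^{n-1}h_i(x_i)=0$, and (c) for $x$ gives $h_i=0$ for all $i$. This proves (c) for $x_{n-1}$.
\end{proof}

\section{Solution varieties and the equation $ab=q$}\label{s:solution}

Fix a regular $y\in\fgl(m)$ with characteristic polynomial $p$, and a monic polynomial $q$ of degree $m+1$. Let $R=\C[t]/(p)$. An element of $R$ has a value at each root of $p$, and it is a unit exactly when none of these values is zero. Adapting a term from \cite{Col}, we define the \emph{solution variety} $\Xi(y,q)$ to be the set of matrices
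$$
x=\begin{bmatrix} y&\beta\\ \alpha&w\end{bmatrix}\in\fgl(m+1)
$$
with characteristic polynomial $q$. A unit $u\in R^\times$ acts on $\Xi(y,q)$ by conjugation by $u(y)$. This replaces the row $\alpha$ by $\alpha\,u(y)^{-1}$ and the column $\beta$ by $u(y)\beta$.

\begin{lem}\label{l:ab}
There are a cyclic row $\alpha_0$ and a cyclic column $\beta_0$ for $y$ such that the substitution $\alpha=\alpha_0\,a(y)$, $\beta=b(y)\beta_0$ identifies
$$
\Xi(y,q)\simeq\{(a,b)\in R^2\mid ab=q\text{ in }R\}.
$$
The action of $R^\times$ becomes $u\cdot(a,b)=(u^{-1}a,ub)$.
\end{lem}

\begin{proof}
Let $\adj$ denote the adjugate matrix, and put $\langle\alpha,\beta\rangle=-\alpha\adj(t-y)\beta$. Expansion along the last row and column gives
$$
\det(t-x)=(t-w)\,p+\langle\alpha,\beta\rangle,\qquad \deg\langle\alpha,\beta\rangle<m .
$$
This is a division by $p$ with remainder. So $x\in\Xi(y,q)$ if and only if $t-w$ is the quotient of $q$ by $p$, which determines $w$, and $\langle\alpha,\beta\rangle=q$ in $R$.

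Choose any cyclic row $\alpha_0$ and cyclic column $\beta_0$. Every row is $\alpha_0\,a(y)$ and every column is $b(y)\beta_0$, for unique $a,b\in R$. Since
$$
y\adj(t-y)=\adj(t-y)\,y\equiv t\adj(t-y)\pmod p,
$$
we have $\langle\alpha_0\,a(y),\,b(y)\beta_0\rangle=ab\,e$ in $R$, where $e=\langle\alpha_0,\beta_0\rangle$. If $e$ vanished at a root $\lambda$ of $p$, then so would every $\langle\alpha,\beta\rangle$. This would mean $\adj(\lambda-y)=0$, contrary to $\rank(y-\lambda)\ge m-1$. Hence $e$ is a unit, and replacing $\beta_0$ by $e(y)^{-1}\beta_0$ makes $e=1$. The formula for the action follows from the substitution.
\end{proof}

Call a point $(a,b)$ of $\Xi(y,q)$ \emph{primitive} if there is no root of $p$ at which $a$ and $b$ both vanish.

\begin{prop}\label{prop:step}
Let $j$ be the number of distinct common roots of $p$ and $q$.
\begin{enumerate}
\item[(a)] A point that is not primitive has infinite stabilizer in $R^\times$.
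\item[(b)] The primitive points form exactly $2^j$ orbits of $R^\times$, all free.
\item[(c)] Every primitive point is a regular element of $\fgl(m+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $a$ and $b$ vanish at a root $\lambda$ of $p$. Then $h=p/(t-\lambda)$ is nonzero in $R$, and $ha=hb=0$. For all but finitely many $s\in\C$, the element $1+sh$ is a unit, and it fixes $(a,b)$.

(b) By the Chinese remainder theorem, $R$ is a product of local rings $R_\lambda$, one for each distinct root $\lambda$ of $p$. The group $R^\times$ and the set of primitive solutions split accordingly as products. In $R_\lambda$, primitivity says that $b$ or $a$ is a unit. The solutions of $ab=q$ with $b$ a unit, and those with $a$ a unit, are respectively
\begin{equation}\label{eq:two}
\{(u^{-1}q,\,u)\mid u\in R_\lambda^\times\}\qquad\text{and}\qquad\{(u^{-1},\,uq)\mid u\in R_\lambda^\times\}.
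\end{equation}
Each of these sets is one free orbit. If $q(\lambda)\ne0$, then $a$ and $b$ must both be units, so the two orbits coincide. If $q(\lambda)=0$, then they cannot both be units, so the two orbits are distinct. Taking the product over $\lambda$ gives $2^j$ free orbits.

(c) We must show that $\rank(x-\lambda)\ge m$ for every $\lambda\in\C$. If $p(\lambda)\neq0$, the block $y-\lambda$ already has rank $m$. If $p(\lambda)=0$, the column space of $y-\lambda$ is the hyperplane $\{f(y)\beta_0\mid f(\lambda)=0\}$, and $\beta$ lies outside it exactly when $b(\lambda)\neq0$. The same holds for the row space, $\alpha$ and $a$. Therefore
\begin{equation}\label{eq:rank}
\begin{aligned}
b(\lambda)\ne0&\iff\text{the first $m$ rows of $x-\lambda$ are independent},\\
a(\lambda)\ne0&\iff\text{the first $m$ columns of $x-\lambda$ are independent}.
\end{aligned}
\end{equation}
At a primitive point, at least one of these holds.
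\end{proof}

\begin{exam}
Let $y=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and $q=t^3-t$. We may take $\alpha_0=(1,0)$ and $\beta_0=(0,-1)^T$. The equation is $ab=-t$ in $\C[t]/(t^2)$. Its two orbits are represented by $(t,-1)$ and $(1,-t)$, that is, by
$$
\begin{bmatrix}0&1&0\\0&0&1\\0&1&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}0&1&1\\0&0&0\\1&0&0\end{bmatrix}.
$$
\end{exam}

\section{Counting $A$-orbits in $\glsfibre$}\label{s:counting}

\subsection{Proof of the main theorem}
By Proposition \ref{prop:action}, the group $Z$ acts algebraically on $\glsfibre$ with the same orbits as $A$. The following statement therefore completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:count}
The elements of $\glsfibre$ are regular, and $Z$ acts freely on $\glsfibre$ with exactly $2^{j_1+\dots+j_{n-1}}$ orbits.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$, the fibre is a point and the groups are trivial. For $n\ge2$, write $c'=(p_1,\dots,p_{n-1})$ and $Z=Z'\times Z_{n-1}$. By Lemma \ref{l:cutoff}, taking the cutoff $\pi(x)=x_{n-1}$ maps $\glsfibre$ into $\fgl(n-1)^{sreg}_{c'}$. By \eqref{eq:cutoffs},
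\begin{equation}\label{eq:equivariant}
\pi\bigl((z',u)\cdot x\bigr)=z'\cdot\pi(x)\qquad\text{for }(z',u)\in Z'\times Z_{n-1},\ x\in\glfibre .
\end{equation}

Let $y\in\fgl(n-1)^{sreg}_{c'}$. By induction, $y$ is regular and has trivial stabilizer in $Z'$. The points of $\glfibre$ above $y$ form the solution variety $\Xi=\Xi(y,p_n)$, on which $Z_{n-1}$ acts as in section \ref{s:solution}. By \eqref{eq:equivariant}, an element of $Z$ that carries some point of $\Xi$ into $\Xi$ must lie in $Z_{n-1}$. This has two consequences.

First, a point of $\Xi$ has the same stabilizer in $Z$ as in $Z_{n-1}$. By Propositions \ref{prop:action} and \ref{prop:step}, the strongly regular points of $\Xi$ are therefore exactly the primitive ones, and they are regular with trivial stabilizer.

Second, each $Z$-orbit lying over $Z'\cdot y$ meets $\Xi$ in a single $Z_{n-1}$-orbit. So exactly $2^{j_{n-1}}$ strongly regular $Z$-orbits lie over $Z'\cdot y$, by Proposition \ref{prop:step}(b). By induction there are $2^{j_1+\dots+j_{n-2}}$ orbits $Z'\cdot y$, and the count follows.
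\end{proof}

\begin{rem}\label{r:diff}
In \cite{KW}, strong regularity is defined by the independence of the differentials $(df_{i,k})_x$ for $1\le k\le i\le n$. The equivalence of the two definitions, proved there, also follows from the above. The trace form identifies $(df_{i,k})_x$ with $kx_i^{k-1}$. So independence says that $\sum_{i=1}^{n}h_i(x_i)=0$, with $h_i\in R_i$, forces all $h_i=0$. This implies that $x$ is regular, and so does condition (c) of Proposition \ref{prop:action}, by Theorem \ref{thm:count}. For regular $x$ the two conditions are the same, since $h\mapsto h(x)$ identifies $R_n$ with the centralizer of $x$.
\end{rem}

\subsection{Labelling the orbits}
Let $D_c$ be the set of pairs $(i,\lambda)$ such that $p_i(\lambda)=p_{i+1}(\lambda)=0$. For $x\in\glsfibre$, define its \emph{type} $\tau_x\colon D_c\to\{U,L\}$ as follows. Put $\tau_x(i,\lambda)=U$ if the first $i$ rows of $x_{i+1}-\lambda$ are independent, and $\tau_x(i,\lambda)=L$ otherwise. The letters match the ``upper'' and ``lower'' orbits of \cite{Col}.

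\begin{cor}\label{c:types}
The map $x\mapsto\tau_x$ induces a bijection from the set of $A$-orbits in $\glsfibre$ onto $\{U,L\}^{D_c}$.
\end{cor}

\begin{proof}
By \eqref{eq:cutoffs}, the group $Z$ changes $x_{i+1}$ only by conjugation by $GL(i)$, so the type is constant on orbits. By \eqref{eq:rank}, the value $\tau_x(n-1,\lambda)$ records which of the two orbits \eqref{eq:two} occurs at $\lambda$. These values therefore label the orbits over a given $Z'\cdot y$ in the proof of Theorem \ref{thm:count}. By induction, the remaining values label the orbits $Z'\cdot y$.
\end{proof}

\subsection{The nilfibre and the generic fibres}
We finish with the two extreme cases, which are found in Theorems 5.2, 5.5 and 5.15 and Corollary 5.13 of \cite{Col}.

\begin{cor}
If $p_i=t^i$ for all $i$, then $\glsfibre$ consists of $2^{n-1}$ orbits. The closure of each is the nilradical of a Borel subalgebra containing the diagonal matrices.
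\end{cor}

\begin{proof}
Here every $j_i=1$. In passing from $x_i$ to $x_{i+1}$ we have $w=0$ and $ab=0$. In type $U$ the element $b$ is a unit, so the new row vanishes. In type $L$ the element $a$ is a unit, so the new column vanishes. Given an orbit, define a total order $\prec$ on $\{1,\dots,n\}$ by placing $i+1$ after all of $1,\dots,i$ in type $U$, and before them in type $L$. The orbit then lies in the nilradical $\fn$ spanned by the matrix units $E_{k,l}$ with $k\prec l$. As a $Z$-orbit it is locally closed, and its dimension is $\binom n2=\dim\fn$. So it is Zariski open and dense in $\fn$.
\end{proof}

\begin{cor}
The set $\glsfibre$ is a single $A$-orbit exactly when $p_i$ and $p_{i+1}$ are coprime for every $i$. In that case $\glfibre=\glsfibre$.
\end{cor}

\begin{proof}
The first statement follows from the count. For the second, let $x\in\glfibre$. By induction on $n$, the cutoff $x_{n-1}$ is strongly regular. Since $p_n$ is a unit of $R_{n-1}$, every solution of $ab=p_n$ is primitive. So $x$ is strongly regular, by the proof of Theorem \ref{thm:count}.
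\end{proof}

\end{document}
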